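# Capacity preservation from the discriminant of a quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits and Leake determined exactly how much a linear operator with stable symbol can decrease the capacity of a stable polynomial. We give a short, self-contained proof of their theorem in bounded and unbounded degree, including sharpness. It is a single induction on the degree. The induction step adds two inequalities: one comes from AM–GM, and the other says that a real-rooted quadratic has nonnegative discriminant. The only result quoted about zeros of functions is Hurwitz's theorem.

## 1. The theorem and its history

A real polynomial is *stable* if it is identically zero or has no zero with all variables in the open upper half-plane $H$. Let $\mathcal S$ be the class of stable polynomials with nonnegative coefficients. Let $\mathcal{LP}_+$ be the class of entire functions that are locally uniform limits of members of $\mathcal S$.

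Products, quotients and inequalities of vectors are taken coordinatewise. We write $x^\alpha=\prod x_i^{\alpha_i}$ with $0^0=1$, and $|\alpha|=\sum\alpha_i$, $\mu!=\prod\mu_i!$, $\mathbf 1=(1,\dots,1)$. The coefficient of $x^\mu$ in $p$ is $p_\mu$. "Degree at most $\lambda$" means degree at most $\lambda_i$ in the $i$-th variable, for each $i$. For $\alpha\ge0$, the *capacity* of $p$ is
$$\operatorname{Cap}_\alpha(p)=\inf_{x>0}\frac{p(x)}{x^\alpha}.$$

We allow either $\lambda\in\mathbb Z_{\ge0}^n$ or $\lambda=\infty$, the latter meaning that there is no degree bound. Put
$$b_\lambda(\mu)=\frac{\lambda!}{\mu!\,(\lambda-\mu)!},\qquad c_\lambda(\alpha)=\frac{\alpha^\alpha(\lambda-\alpha)^{\lambda-\alpha}}{\lambda^\lambda},\qquad b_\infty(\mu)=\frac1{\mu!},\qquad c_\infty(\alpha)=\alpha^\alpha e^{-|\alpha|}.$$

**Theorem 1** (Gurvits–Leake [GL, Theorems 4.11 and 4.12]). *Let $T$ be a linear map from real polynomials of degree at most $\lambda$ in $x_1,\dots,x_n$ to real polynomials in $w_1,\dots,w_m$, preserving nonnegativity of coefficients. Let*
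$$S(z,w)=\sum_{0\le\mu\le\lambda}b_\lambda(\mu)\,z^\mu\,T[x^\mu](w)$$
*be its symbol. Suppose that for each $w>0$ the function $S(\cdot,w)$ lies in $\mathcal S$ if $\lambda$ is finite, and in $\mathcal{LP}_+$ if $\lambda=\infty$. Then for all $0\le\alpha\le\lambda$, all $\beta\ge0$, and all $p\in\mathcal S$ of degree at most $\lambda$,*
$$\operatorname{Cap}_\beta(Tp)\ \ge\ c_\lambda(\alpha)\operatorname{Cap}_{(\alpha,\beta)}(S)\,\operatorname{Cap}_\alpha(p).\tag{1}$$
*For each fixed $T,\alpha,\beta$, the constant $c_\lambda(\alpha)\operatorname{Cap}_{(\alpha,\beta)}(S)$ is best possible.*

The condition $\alpha\le\lambda$ loses nothing, since otherwise $\operatorname{Cap}_\alpha(p)=0$. The hypothesis that $p$ is stable appears in [GL, Theorem 1.5] and is implicit in its restatement as Theorem 4.12.

Theorem 1 contains Gurvits's inequality [Gu], and hence the van der Waerden and Schrijver bounds. It also gives Csikvári's lower bound for matchings in biregular bipartite graphs; see [GL, §3].

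### The known proof

The proof in [GL] bounds an inner product of two stable polynomials, in three stages.

1. **Degree one in each variable.** This case is a theorem of Anari and Oveis Gharan [AO], which [GL] quotes. Its proof uses Brändén's Rayleigh inequalities [Br] and the fact that $1-\partial_i\partial_j$ preserves stability. Straszak and Vishnoi [SV] and Chertkov, Chernyak and Maximov [CCM] give related treatments of this case.
2. **Bounded degree.** This is reduced to degree one by polarization. The reduction uses the Grace–Walsh–Szegő theorem, and the invariance of both capacity and the inner product under polarization.
3. **Unbounded degree.** This uses an approximation theorem of Borcea and Brändén [BB] and a continuity theorem for capacity. The latter occupies [GL, §5] and requires an induction over faces of Newton polytopes.

I know of no other proof of the full theorem. The self-contained account of Csikvári and Schweitzer [CS] covers operators that extract one coefficient. Recent work such as [An] still imports the degree-one case from [AO].

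### What is new

The contribution is the proof, which quotes none of the results listed above. It rests on the following statement, in which neither $\alpha$ nor $c_\lambda(\alpha)$ appears. For finite $\lambda$ and a polynomial $G(x,y)=\sum G_{\mu,\nu}x^\mu y^\nu$ in $2n$ variables, put
$$\tau_\lambda(G)=\sum_{\mu+\nu=\lambda}\frac{\mu!\,\nu!}{\lambda!}\,G_{\mu,\nu}.$$

**Theorem 2.** *Let $G\in\mathcal S$ have degree at most $\lambda$ in $x$ and at most $\lambda$ in $y$. Let $\theta\in[0,1]^n$ and $K\ge0$. If*
$$G\big(\theta r,(\mathbf 1-\theta)r\big)\ \ge\ K\,r^\lambda\qquad\text{for all } r\in\mathbb R_{>0}^n,\tag{2}$$
*then $\tau_\lambda(G)\ge K$.*

This formulation gives three simplifications.

- Hypothesis (2) survives a degree-lowering step with the same $\theta$ and the same $K$. All degrees are therefore handled by one induction, whose base case is a constant polynomial.
- The ratios $x_i:y_i$ are fixed in (2), so the step concerns only a quadratic in one variable. Exchanging $\theta_i$ and $1-\theta_i$ gives a second quadratic with the same outer coefficients. Its discriminant supplies exactly the missing inequality.
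- The constant $c_\lambda(\alpha)$ arises only at the end, by substituting $\theta=\alpha/\lambda$.

In addition, a one-paragraph perturbation argument replaces the continuity theorem for capacity.

Several ideas are borrowed. Induction on a polynomial in two sets of variables is from [AO]. The contraction $\partial_u+\partial_v$ appears in this form in [AOV]. For $\lambda=\mathbf 1$, the quotient $G(x,y)/(x+y)^\lambda$ is, up to inverting $y$, the gauge function of [CCM]. The polar derivative in Lemma 3 is a single step of polarization and is the classical tool for proving Grace's theorem [RS, Chapter 3]. The resulting degree-lowering operator is Cayley's $\Omega$-process, up to signs and normalization. The passage from inner products to operators, and the idea for the extremal examples, are from [GL].

## 2. Elementary facts about stability

**Lemma 3** (Laguerre). *Let $f$ be stable, of degree at most $d$ in the variable $t$, where $d\ge1$. Let $u$ be a new variable. Then $Lf=f+\frac{u-t}{d}\,\partial_tf$ is stable.*

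*Proof.* Assume $f\ne0$ and fix all variables in $H$. The roots $\rho_1,\dots,\rho_e$ of $f$ as a polynomial in $t$ lie outside $H$, and
$$\frac{Lf}{f}=\frac1d\Big(\sum_{j=1}^e\frac{u-\rho_j}{t-\rho_j}+(d-e)\Big).$$
If $u=t$, this equals $1$. Otherwise the Möbius map $\rho\mapsto(u-\rho)/(t-\rho)$ has its pole and its zero in $H$. It therefore maps $(\mathbb C\setminus H)\cup\{\infty\}$ onto a closed disc that avoids $0$, and it sends $\infty$ to $1$. So $Lf/f$ is an average of $d$ points of this disc, and is nonzero. ∎

On monomials,
$$L\,t^k=\Big(1-\frac kd\Big)t^k+\frac kd\,u\,t^{k-1}\qquad(0\le k\le d).\tag{3}$$
Thus $L$ preserves nonnegativity of coefficients, and $Lf$ has degree at most $d-1$ in $t$. Putting $u=st$ and using the AM–GM inequality $1-\frac kd+\frac kd s\ge s^{k/d}$ gives
$$(L\,t^k)\big|_{u=st}\ \ge\ (s^{1/d}t)^k\qquad(s>0,\ t\ge0).\tag{4}$$

Hurwitz's theorem says that a locally uniform limit of zero-free holomorphic functions on $H^n$ is zero-free or identically zero. So a polynomial that is a locally uniform limit of stable polynomials is stable. The following standard operations preserve stability, and also nonnegativity of coefficients.

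- **Products.** This is immediate.
- **Reversal** $f(y)\mapsto y^\lambda f(1/y)$, for $f$ of degree at most $\lambda$. Indeed $1/\bar y_i\in H$ when $y_i\in H$, and $f$ is real.
- **Substituting** $as+b$ for a variable, where $a,b\ge0$ and $s$ is an old or new variable. This is immediate for $a>0$, and $a=0$ is a limit.
- **Differentiation.** Indeed $\partial_tf=\lim_{u\to+\infty}(d/u)\,Lf$.

## 3. Proof of Theorem 2

We use induction on $|\lambda|$. If $\lambda=0$, then $G$ is the constant $\tau_0(G)$, and (2) is the conclusion.

Otherwise we may assume $d=\lambda_1\ge1$. Let $\lambda'=(d-1,\lambda_2,\dots,\lambda_n)$. Apply $L$ to $G$ in the variable $x_1$ with a new variable $u$, and then in $y_1$ with a new variable $v$. The result is a member of $\mathcal S$ of the form
$$P(u,v)=A+Bu+Cv+Duv,$$
where $A,B,C,D$ are polynomials of degree at most $\lambda'$ in $x$ and in $y$. Put
$$G'=B+C=\frac{\partial}{\partial u}P(u,u)\Big|_{u=0}\ \in\ \mathcal S .$$
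It suffices to show that $\tau_{\lambda'}(G')=\tau_\lambda(G)$, and that $G'$ satisfies (2) with $\lambda'$ in place of $\lambda$.

**The value of $\tau$ is unchanged.** The linear map $G\mapsto G'$ acts only on $x_1,y_1$ and lowers the total degree in them by one. So only monomials whose $(x_1,y_1)$-part is $x_1^ky_1^l$ with $k+l=d$ contribute to either side. For these, (3) gives
$$x_1^ky_1^l\ \longmapsto\ \frac{k^2}{d^2}\,x_1^{k-1}y_1^l+\frac{l^2}{d^2}\,x_1^ky_1^{l-1}.$$
Applying $\tau_{d-1}$ to the right side gives $\big(\frac kd+\frac ld\big)\frac{k!\,l!}{d!}=\tau_d(x_1^ky_1^l)$, as required.

**The hypothesis is inherited.** Fix $r>0$ and evaluate $A,B,C,D$ at $x=\theta r$, $y=(\mathbf 1-\theta)r$. They become nonnegative numbers. Write $a=\theta_1r_1$ and $b=(1-\theta_1)r_1$ for the values of $x_1$ and $y_1$. Consider the two quadratics
$$\begin{aligned}P(sa,sb)&=A+(Ba+Cb)\,s+Dab\,s^2,\\ P(sb,sa)&=A+(Bb+Ca)\,s+Dab\,s^2.\end{aligned}$$

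Let $s>0$. By (4), applied to each monomial of $G$, the first quadratic is at least the left side of (2) with $r_1$ replaced by $s^{1/d}r_1$. Hence $P(sa,sb)\ge sKr^\lambda$. Dividing by $s$ and taking the infimum over $s>0$ gives
$$Ba+Cb+2\sqrt{ADab}\ \ge\ Kr^\lambda .$$

The second quadratic is stable, so it is zero or has only real roots. Its discriminant is therefore nonnegative (trivially so if $Dab=0$). That is,
$$Bb+Ca-2\sqrt{ADab}\ \ge\ 0 .$$

Adding the two inequalities gives $(B+C)(a+b)\ge Kr^\lambda$. Since $a+b=r_1$, this says that $G'(\theta r,(\mathbf 1-\theta)r)\ge Kr^{\lambda'}$. ∎

## 4. The inner product bound

For a polynomial $p$ and a polynomial or entire function $q$, put
$$\langle p,q\rangle_\lambda=\sum_{0\le\mu\le\lambda}\frac{p_\mu q_\mu}{b_\lambda(\mu)}.$$
The sum is finite even when $\lambda=\infty$.

**Corollary 4** ([AO], [GL]). *Let $0\le\alpha\le\lambda$. If $\lambda$ is finite, let $p,q\in\mathcal S$ have degree at most $\lambda$. If $\lambda=\infty$, let $p\in\mathcal S$ and $q\in\mathcal{LP}_+$. Then*
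$$\langle p,q\rangle_\lambda\ \ge\ c_\lambda(\alpha)\operatorname{Cap}_\alpha(p)\operatorname{Cap}_\alpha(q).\tag{5}$$

*Proof.* **Case 1: $\lambda$ is finite.** The polynomial $G(x,y)=p(x)\,y^\lambda q(1/y)$ lies in $\mathcal S$, and $\tau_\lambda(G)=\langle p,q\rangle_\lambda$. By the definition of capacity,
$$G(x,y)\ \ge\ \operatorname{Cap}_\alpha(p)\operatorname{Cap}_\alpha(q)\,x^\alpha y^{\lambda-\alpha}$$
for $x,y>0$, and by continuity also for $x,y\ge0$. Take $\theta=\alpha/\lambda$, with $\theta_i=0$ if $\lambda_i=0$. At $x=\theta r$, $y=(\mathbf 1-\theta)r$ we have $x^\alpha y^{\lambda-\alpha}=c_\lambda(\alpha)\,r^\lambda$. So Theorem 2 gives (5).

**Case 2: $\lambda=\infty$ and $q\in\mathcal S$.** Apply Case 1 to $p(Nx)$ and $q$, with degree bound $N\mathbf 1$ for a large integer $N$. The capacity of $p(Nx)$ is $N^{|\alpha|}\operatorname{Cap}_\alpha(p)$. As $N\to\infty$,
$$\frac{N^{|\mu|}}{b_{N\mathbf 1}(\mu)}\to\mu!,\qquad N^{|\alpha|}c_{N\mathbf 1}(\alpha)=\alpha^\alpha\prod_i\Big(1-\frac{\alpha_i}N\Big)^{N-\alpha_i}\to c_\infty(\alpha).\tag{6}$$
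This gives (5).

**Case 3: $\lambda=\infty$ and $q=\lim q_k$ with $q_k\in\mathcal S$.** The Taylor coefficients of $q_k$ converge to those of $q$, which are therefore nonnegative. We may assume $q\not\equiv0$. Fix an integer $M>|\alpha|$ and a number $\varepsilon>0$. Put $\delta=q(\varepsilon\mathbf 1)>0$ and $\sigma=z_1+\dots+z_n$, and define
$$h_k(z)=q_k(z+\varepsilon\mathbf 1)\,(1+\varepsilon+\varepsilon\sigma)^M\ \in\ \mathcal S .$$
We claim that for all large $k$ we have $h_k(z)\ge\operatorname{Cap}_\alpha(q)\,z^\alpha$ for every $z>0$.

- For large $k$ we have $q_k(\varepsilon\mathbf 1)\ge\delta/2$, so $h_k(z)\ge\frac\delta2(\varepsilon\sigma)^M$. Since $z^\alpha\le\sigma^{|\alpha|}$, the claim holds whenever $\sigma\ge R$, for some $R$ independent of $k$.
- On the compact set $\{z\ge0:\sigma\le R\}$, the $h_k$ converge uniformly to a function that is at least $(1+\varepsilon)\,q(z+\varepsilon\mathbf 1)\ge q(z)+\varepsilon\delta$. So $h_k\ge q$ there for large $k$, and the claim holds there too.

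Case 2 now gives $\langle p,h_k\rangle_\infty\ge c_\infty(\alpha)\operatorname{Cap}_\alpha(p)\operatorname{Cap}_\alpha(q)$ for large $k$. The left side is a fixed finite linear combination of Taylor coefficients of $h_k$. Letting $k\to\infty$ and then $\varepsilon\to0$ gives (5). ∎

## 5. Proof of Theorem 1

**The inequality.** Fix $w>0$. By the definitions, $(Tp)(w)=\langle p,S(\cdot,w)\rangle_\lambda$ and $\operatorname{Cap}_\alpha(S(\cdot,w))\ge w^\beta\operatorname{Cap}_{(\alpha,\beta)}(S)$. So (5) gives
$$(Tp)(w)\ \ge\ c_\lambda(\alpha)\operatorname{Cap}_{(\alpha,\beta)}(S)\operatorname{Cap}_\alpha(p)\,w^\beta,$$
which is (1).

**Sharpness for finite $\lambda$.** Fix $z,w>0$ and take $p(x)=(\mathbf 1+zx)^\lambda\in\mathcal S$. Then $Tp=S(z,\cdot)$. By AM–GM,
$$1+t\ \ge\ \frac{t^\theta}{\theta^\theta(1-\theta)^{1-\theta}}\qquad(t>0,\ 0\le\theta\le1).$$
Applying this to each factor of $p$, with $\theta=\alpha_i/\lambda_i$, gives $\operatorname{Cap}_\alpha(p)\ge z^\alpha/c_\lambda(\alpha)>0$. Hence
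$$\frac{\operatorname{Cap}_\beta(Tp)}{\operatorname{Cap}_\alpha(p)}\ \le\ c_\lambda(\alpha)\,\frac{S(z,w)}{z^\alpha w^\beta}.$$
The infimum of the right side over $z,w>0$ is the constant in (1).

**Sharpness for $\lambda=\infty$.** Take instead $p(x)=\prod_i(1+z_ix_i/N)^N$ for large $N$. Then $p_\mu\le z^\mu/\mu!$, so $(Tp)(w)\le S(z,w)$. The same bound on $\operatorname{Cap}_\alpha(p)$, with $z/N$ in place of $z$, gives
$$\frac{\operatorname{Cap}_\beta(Tp)}{\operatorname{Cap}_\alpha(p)}\ \le\ N^{|\alpha|}c_{N\mathbf 1}(\alpha)\,\frac{S(z,w)}{z^\alpha w^\beta}.$$
Let $N\to\infty$ using (6), and then take the infimum over $z,w>0$. ∎

**Remark on the hypotheses.** The informal statements in the introduction of [GL] assume that $S$ has nonnegative coefficients and is stable, or a limit of stable polynomials, jointly in $(z,w)$. These versions follow from Theorem 1 by specializing $w$. For the second, one also uses the known fact that a limit $q$ of stable polynomials lies in $\mathcal{LP}_+$ whenever the Taylor coefficients of $q$ are nonnegative.

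This fact too follows from Lemma 3. Apply (3) with $u=0$ for the degrees $d,d-1,\dots,N+1$ in turn. This multiplies $t^k$ by $\binom Nk/\binom dk$. Rescale $t$ by $d/N$ and let $d\to\infty$. It follows that multiplying $t^k$ by $k!\binom NkN^{-k}$ preserves stability. By Hurwitz's theorem, doing this in every variable turns $q$ into a member of $\mathcal S$. The multipliers lie in $[0,1]$ and tend to $1$ as $N\to\infty$, so these polynomials converge to $q$ locally uniformly.

## References

[An] N. Anari, *Beyond the Bethe approximation of the permanent*, arXiv:2608.28031 (2026).

[AO] N. Anari and S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, STOC 2017; arXiv:1702.02937.

[AOV] N. Anari, S. Oveis Gharan and C. Vinzant, *Log-concave polynomials, entropy, and a deterministic approximation algorithm for counting bases of matroids*, FOCS 2018.

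[BB] J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs. I. Linear operators preserving stability*, Invent. Math. 177 (2009), 541–569.

[Br] P. Brändén, *Polynomials with the half-plane property and matroid theory*, Adv. Math. 216 (2007), 302–320.

[CCM] M. Chertkov, V. Chernyak and Y. Maximov, *Gauges, loops, and polynomials for partition functions of graphical models*, arXiv:1811.04713.

[CS] P. Csikvári and Á. Schweitzer, *Short survey on stable polynomials, orientations and matchings*, arXiv:2006.16847.

[GL] L. Gurvits and J. Leake, *Counting matchings via capacity preserving operators*, arXiv:1804.04351.

[Gu] L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008); arXiv:0711.3496.

[RS] Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.

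[SV] D. Straszak and N. K. Vishnoi, *Belief propagation, Bethe approximation and polynomials*, arXiv:1708.02581.
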